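\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A short proof of the central limit theorem for peaks\\ in a conjugacy class of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fulman, Kim, and Lee proved that the number of peaks of a random permutation of given cycle type is asymptotically normal. We give a short, elementary proof, which also improves the error in their uniform estimate from $n^{-1/4}$ to $n^{-1/2}$. The method is to compare a conjugacy class having $m$ fixed points with the permutations in which $1,\dots,m$ appear in increasing order. For these, the number of peaks is distributed as a sum of independent Bernoulli variables.
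\end{abstract}

\section{Introduction}

A peak of a permutation $\pi\in S_n$ is a position $1<i<n$ with $\pi(i-1)<\pi(i)>\pi(i+1)$. Write $p(\pi)$ for the number of peaks, so that $p(3\underline{6}1\underline{5}42)=2$. When $\pi$ is uniform on $S_n$, the asymptotic normality of $p(\pi)$ is classical; see Warren and Seneta \cite{WS}.

Conjugacy classes are harder, because cycle structure is not easily read from one-line notation. For descents, central limit theorems are due to Fulman \cite{Ful} for classes with large cycles, and to Kim and Lee \cite{KL} for all classes. For peaks, we know of two approaches that cover all classes:
\begin{enumerate}
\item Fulman, Kim, and Lee \cite{FKL} start from the generating function \eqref{eq:DFH} below. They split the sum into two ranges, apply Laplace's method twice, and conclude with a modified form of Curtiss' theorem.

\item F\'eray and Kammoun \cite{FK} bound cumulants of all orders using weighted dependency graphs. They treat every vincular pattern, and note that the argument adapts to peaks. Their theorem gives the limiting variance as an unspecified polynomial in the densities of fixed points and $2$-cycles.
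\end{enumerate}
Other results on pattern counts restrict the cycle type \cite{HR,Kam} or concern only classical patterns \cite{Dub}.

Our starting point is the same as that of \cite{FKL}. Let $\cC_\lambda\subseteq S_n$ be the class of cycle type $\lambda=1^{n_1}2^{n_2}\cdots$. Diaconis, Fulman, and Holmes \cite[Corollary 3.8]{DFH} showed that, for $n\ge1$ and $0<t<1$,
\begin{equation}\label{eq:DFH}
\sum_{\pi\in\cC_\lambda}\left(\frac{4t}{(1+t)^2}\right)^{p(\pi)+1}
=2\left(\frac{1-t}{1+t}\right)^{n+1}\sum_{a\ge1}t^a\prod_{i\ge1}\,[w^{n_i}]\left(\frac{1+w}{1-w}\right)^{f_{a,i}},
\end{equation}
where $[w^k]$ extracts the coefficient of $w^k$ and, with $\mu$ the M\"obius function,
\[
f_{a,i}=\frac{h_i(2a)}{2i},\qquad h_i(x)=\sum_{d\mid i,\ d\text{ odd}}\mu(d)\,x^{i/d}.
\]
(They count valleys, which conjugation by $n\cdots21$ turns into peaks.) Apart from textbook facts, this identity is the only result we use without proof.

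\subsection{Main results}

Put
\[
v(\alpha)=\frac2{45}+\frac19\alpha^3-\frac35\alpha^5+\frac49\alpha^6 .
\]
The following is the main theorem of \cite{FKL}.

\begin{theorem}\label{thm:main}
For each $n\ge1$, let $\pi_n$ be a uniform element of a conjugacy class $C_n$ of $S_n$ whose elements have $\alpha_1(C_n)\,n$ fixed points. If $\alpha_1(C_n)\to\alpha\in[0,1]$, then
\[
\frac{p(\pi_n)-\frac{1-\alpha_1(C_n)^3}{3}\,n}{\sqrt n}
\quad\text{converges in distribution to}\quad \cN\bigl(0,v(\alpha)\bigr).
\]
\end{theorem}

We deduce it from an estimate that is uniform in the cycle type. In \cite[Theorem 1.2]{FKL}, this estimate is obtained for $s>0$ with error $Cn^{-1/4}$.

\begin{theorem}\label{thm:tech}
For every real $s$ there is a constant $C=C(s)$ such that, for every $n\ge1$ and every partition $\lambda$ of $n$, a uniform element $\pi$ of $\cC_\lambda$ satisfies
\[
\E\left[e^{-sp(\pi)/\sqrt n}\right]
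=\exp\left\{-\frac{1-\alpha_1^3}{3}\,s\sqrt n+\frac{v(\alpha_1)}{2}\,s^2+E_{\lambda,s}\right\},
\qquad |E_{\lambda,s}|\le Cn^{-1/2},
\]
where $\alpha_1=n_1/n$.
\end{theorem}

The idea is to recognize the sum in \eqref{eq:DFH} instead of estimating it. Its summand is $t^a$ times a polynomial in $a$. Keep the factor $i=1$ of this polynomial intact, and expand the rest into monomials. Each resulting term is then, up to an explicit factor, the peak generating function of the permutations in which $1,\dots,n_1$ appear in increasing order. Section~\ref{sec:model} treats these permutations. Section~\ref{sec:class} shows that the leading term dominates.

The tools of Section~\ref{sec:model} are standard: the insertion recurrence for peaks \cite{WS}, Harper's method of real zeros \cite{Har}, and the operator that generates the derivative polynomials of the tangent \cite{Hof}, whose connection with peaks is studied in \cite{Ma}. Comparison of a class with all of $S_n$ goes back to \cite{Ful}, and expansions of class generating functions in Eulerian polynomials appear in \cite{GZ}. What we add is a comparison that accounts for the fixed points exactly, with coefficients bounded uniformly in $\lambda$ (Lemmas~\ref{lem:expansion} and~\ref{lem:coeff}).

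Throughout, $(x)_k=x(x-1)\cdots(x-k+1)$, and the constants implied by $\cO(\cdot)$ are absolute.

\section{Central limit theorem for peaks of a random permutation with $1,\dots,m$ in increasing order}\label{sec:model}

Fix $m\ge0$ and let $r=\max\{m,1\}$. Start from $\tau_r=12\cdots r$, and form $\tau_{k+1}$ by inserting the letter $k+1$ into a uniformly chosen one of the $k+1$ slots of $\tau_k$. Thus $\tau_k$ is uniform among the elements of $S_k$ in which $1,\dots,m$ appear in increasing order. For $k\ge r$, set
\[
X_k=p(\tau_k)+1,\qquad F_k(u)=\E\left[u^{X_k}\right].
\]
Insertion at either end or next to a peak leaves the number of peaks unchanged, and there are $2X_k$ such slots. Any other insertion adds one peak. Hence
\begin{equation}\label{eq:chain}
X_r=1,\qquad X_{k+1}-X_k\in\{0,1\},\qquad \Prob(X_{k+1}=X_k\mid X_k)=\frac{2X_k}{k+1}.
\end{equation}

\subsection{Computing the mean and the variance}

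\begin{lemma}\label{lem:moments}
For $n\ge r$ and $\alpha_1=m/n$,
\[
\E [X_n]=\frac{1-\alpha_1^3}{3}\,n+\cO(1),\qquad \Var (X_n)=v(\alpha_1)\,n+\cO(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $\E[X_{k+1}]=1+\frac{k-1}{k+1}\E[X_k]$, and induction on $k\ge r$ gives $3(k)_2\E[X_k]=(k+1)_3-(m)_3$. Therefore
\[
\beta_k:=\frac{2\E[X_k]}{k+1}=\frac23\left(1-\frac{m^3}{k^3}\right)+\cO\left(\frac1k\right)\qquad(k\ge r),
\]
the case $k=1$ being trivial. Taking $k=n$ gives the mean.

Again by \eqref{eq:chain}, the increment $B=X_{k+1}-X_k$ has $\Var(B)=\beta_k(1-\beta_k)$ and $\Cov(X_k,B)=-\frac2{k+1}\Var(X_k)$. So
\[
\Var(X_{k+1})=\frac{k-3}{k+1}\Var(X_k)+\beta_k(1-\beta_k).
\]
After multiplication by $(k+1)_4$ this telescopes to
\[
(n)_4\Var(X_n)=\sum_{k=r}^{n-1}(k+1)_4\,\beta_k(1-\beta_k)=\frac29\sum_{k=r}^{n-1}\phi(k)+\cO(n^4),
\]
where $\phi(x)=x^4+m^3x-2m^6x^{-2}$. Since $|\phi'|\le9n^3$ on $[r,n]$, the sum differs from $\int_m^n\phi(x)\,\mathrm{d}x$ by $\cO(n^4)$. Finally,
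\[
\frac29\int_m^n\phi(x)\,\mathrm{d}x
=\frac29\left(\frac{n^5-m^5}{5}+\frac{m^3(n^2-m^2)}{2}+\frac{2m^6}{n}-2m^5\right)=v(\alpha_1)\,n^5 .
\]
Dividing by $(n)_4$ gives the variance for $n\ge4$, and smaller $n$ are trivial.
\end{proof}

\subsection{Establishing normality from real zeros}

The recurrence for $F_k$ is simplest in the variable $y$ defined by $u=1-y^{-2}$.

\begin{lemma}\label{lem:H}
The functions $H_k(y)=y^{k+1}F_k(1-y^{-2})$, $k\ge r$, satisfy
\begin{equation}\label{eq:H}
H_r(y)=y^{r-1}(y^2-1),\qquad (k+1)H_{k+1}(y)=(y^2-1)H_k'(y).
\end{equation}
\end{lemma}

\begin{proof}
The first formula says that $F_r(u)=u$. For the second, $y^2-1=y^2u$ and $\mathrm{d}u/\mathrm{d}y=2(1-u)/y$ give
\[
(y^2-1)\frac{\mathrm{d}}{\mathrm{d}y}\left(y^{k+1}u^\ell\right)=y^{k+2}\left(2\ell\,u^\ell+(k+1-2\ell)\,u^{\ell+1}\right).
\]
By \eqref{eq:chain}, the right side is $(k+1)y^{k+2}\E[u^{X_{k+1}}\mid X_k=\ell]$. Now average over $\ell=X_k$.
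\end{proof}

\begin{lemma}\label{lem:model}
For $n\ge r$, $\alpha_1=m/n$, and $-1\le z\le1$,
\[
\log F_n(e^z)=\frac{1-\alpha_1^3}{3}\,nz+\frac{v(\alpha_1)}{2}\,nz^2+\cO\left(|z|+n|z|^3\right).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H}, Rolle's theorem, and induction, $H_n$ is a monic polynomial of degree $n+1$ with all its zeros in $[-1,1]$. It is even or odd, so its nonzero zeros form pairs $\pm\rho_j$. Hence
\[
F_n(u)=y^{-n-1}H_n(y)=\prod_j\left(1-\rho_j^2y^{-2}\right)=\prod_j\left(1-\rho_j^2+\rho_j^2u\right).
\]
That is, $X_n$ is distributed as a sum of at most $n$ independent Bernoulli variables. For $q\in[0,1]$, the third derivative of $z\mapsto\log(1-q+qe^z)$ is $\tilde q(1-\tilde q)(1-2\tilde q)$, where $\tilde q=qe^z/(1-q+qe^z)\in[0,1]$, so it is at most $1$ in absolute value. Taylor's theorem now gives
\[
\log F_n(e^z)=z\E[X_n]+\tfrac12z^2\Var(X_n)+\cO(n|z|^3),
\]
and Lemma~\ref{lem:moments} completes the proof.
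\end{proof}

\section{Central limit theorem for peaks in a conjugacy class}\label{sec:class}

Let $\pi$ be uniform on $\cC_\lambda\subseteq S_n$. We use the notation of Section~\ref{sec:model} with $m=n_1$.

\subsection{Main idea: an exact expansion}

The coefficients in \eqref{eq:DFH} are values of the rescaled Mittag-Leffler polynomials
\[
M_k(x)=k!\,[w^k]\left(\frac{1+w}{1-w}\right)^{x/2}=k!\,[w^k]\exp\left\{x\left(w+\frac{w^3}{3}+\frac{w^5}{5}+\cdots\right)\right\}.
\]
The second expression shows that $M_k$ is monic of degree $k$, contains only powers of $x$ with the parity of $k$, and vanishes at $0$ if $k\ge1$. The same is true of $h_k$. Collect the contribution of the cycles of length at least $2$ in the polynomial
\begin{equation}\label{eq:Q}
Q_\lambda(x)=\prod_{i\ge2}i^{n_i}M_{n_i}\!\left(\frac{h_i(x)}{i}\right)=\sum_{0\le j\le (n-r)/2}q_j\,x^{n-m-2j},\qquad q_0=1.
\end{equation}
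The expansion has this form because $Q_\lambda$ is monic of degree $n-m$, is even or odd, and has no constant term when $m=0$.

\begin{lemma}\label{lem:expansion}
As polynomials in $u$,
\[
\E\left[u^{p(\pi)+1}\right]=\sum_{0\le j\le(n-r)/2}\frac{q_j}{(n)_{2j}}\,(1-u)^jF_{n-2j}(u).
\]
\end{lemma}

\begin{proof}
For $0<t<1$, put $y=\frac{1+t}{1-t}$ and $u=\frac{4t}{(1+t)^2}=1-y^{-2}$. For a polynomial $P(x)$, let $\mL[P]=2\sum_{a\ge1}P(2a)\,t^a$. Since $|\cC_\lambda|=n!/\prod_i i^{n_i}n_i!$ and $h_1(x)=x$, identity \eqref{eq:DFH} reads
\begin{equation}\label{eq:L}
\E\left[u^{p(\pi)+1}\right]=\frac{\mL[M_mQ_\lambda]}{n!\,y^{n+1}}.
\end{equation}
We claim that
\begin{equation}\label{eq:LH}
\mL\left[x^{k-m}M_m\right]=k!\,H_k(y)\qquad(k\ge r).
\end{equation}
We have $x^{r-m}M_m=M_r$, as $M_0=1$ and $M_1=x$. Applied to the class of the identity in $S_r$, formula \eqref{eq:L} gives $\mL[M_r]=r!\,y^{r+1}u=r!\,H_r(y)$. This is the case $k=r$. Moreover,
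\[
\mL[xP]=2t\frac{\mathrm{d}}{\mathrm{d}t}\mL[P]=(y^2-1)\frac{\mathrm{d}}{\mathrm{d}y}\mL[P],
\]
so \eqref{eq:LH} follows from \eqref{eq:H} by induction.

Now substitute \eqref{eq:Q} into \eqref{eq:L}. By \eqref{eq:LH}, the $j$th term is
\[
q_j\,\frac{(n-2j)!\,H_{n-2j}(y)}{n!\,y^{n+1}}=\frac{q_j}{(n)_{2j}}\,y^{-2j}F_{n-2j}(u),
\]
and $y^{-2}=1-u$. This proves the identity for $0<u<1$, and hence for all $u$.
\end{proof}

For example, the $3$-cycles $312$ and $231$ have $Q_\lambda=x^3-x$, and the lemma reads $\frac12(u+u^2)=\frac13(2u+u^2)-\frac16(1-u)u$.

\subsection{Estimation of the coefficients}

\begin{lemma}\label{lem:coeff}
For $0\le j\le(n-r)/2$, we have $|q_j|/(n)_{2j}\le e^{2j+1}$.
\end{lemma}

\begin{proof}
The series $w+w^3/3+\cdots$ is dominated coefficientwise by $-\log(1-w)$. So for complex $x$,
\[
|M_k(x)|\le k!\,[w^k](1-w)^{-|x|}=|x|(|x|+1)\cdots(|x|+k-1)\le(|x|+k)^k .
\]
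Let $|x|=n$ and $2\le i\le n$. Besides $x^i$, the polynomial $h_i$ has at most $n$ terms, each with coefficient $\pm1$ and degree at most $i-2$. Thus $|h_i(x)|\le n^i+n^{i-1}$. Also $in_i\le n\le n^{i-1}$. Since $\sum_{i\ge2}n_i\le n/2$, we get
\[
|Q_\lambda(x)|\le\prod_{i=2}^n\bigl(|h_i(x)|+in_i\bigr)^{n_i}\le n^{n-m}\left(1+\frac2n\right)^{n/2}\le e\,n^{n-m}.
\]
Cauchy's estimate on the circle $|x|=n$ yields $|q_j|\le e\,n^{2j}$. On the other hand, $(n)_{2j}$ is the product of the $2j$ largest factors of $n!$, so $(n)_{2j}\ge(n!)^{2j/n}\ge(n/e)^{2j}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $z$ be real with $|z|\le1/100$, so that $e^{2+2|z|}|1-e^z|\le8|z|$. By \eqref{eq:chain}, $0\le X_n-X_{n-2j}\le2j$, and hence $F_{n-2j}(e^z)\le e^{2j|z|}F_n(e^z)$. Lemmas~\ref{lem:expansion} and~\ref{lem:coeff} then give
\[
\left|\frac{\E\left[e^{z(p(\pi)+1)}\right]}{F_n(e^z)}-1\right|
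\le\sum_{j\ge1}e^{2j+1}|1-e^z|^je^{2j|z|}\le e\sum_{j\ge1}(8|z|)^j\le25|z|\le\frac14 .
\]
Taking logarithms and applying Lemma~\ref{lem:model}, we obtain
\[
\log\E\left[e^{zp(\pi)}\right]=\log F_n(e^z)+\cO(|z|)
=\frac{1-\alpha_1^3}{3}\,nz+\frac{v(\alpha_1)}{2}\,nz^2+\cO\left(|z|+n|z|^3\right).
\]
For $n\ge10^4s^2$ we may take $z=-s/\sqrt n$, which shows that $E_{\lambda,s}=\cO\bigl((|s|+|s|^3)\,n^{-1/2}\bigr)$. Only finitely many classes have $n<10^4s^2$, and they are covered by enlarging $C(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_n$ be the normalized variable in the statement. By Theorem~\ref{thm:tech} and the continuity of $v$, we have $\E[e^{sY_n}]\to e^{v(\alpha)s^2/2}$ for every real $s$. The limit is the moment generating function of $\cN(0,v(\alpha))$, which is the point mass at $0$ when $\alpha=1$. Pointwise convergence of moment generating functions on the real line implies convergence in distribution \cite{Cur}, and the theorem follows.
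\end{proof}

\end{document}
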